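\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newenvironment{Proof}{\par\medskip\noindent{\em Proof.} }{\hfill$\square$\par\medbreak}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{Optimal tail comparison for infinite variance functionals on Poisson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deviation of a Poisson functional from its median is compared with the tail of a
one-dimensional infinitely divisible random variable. Only the distribution function of the
gradient is controlled, and no moment is assumed. The comparison holds at all levels and
involves a shift but no dilation. Its multiplicative constant tends to one, at the optimal
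rate, as the shift grows. When the gradient has a deterministic bound, a single functional is
shown to be extremal for all upper quantiles, up to a fixed shift. For stable intensity
measures of any index the totally skewed stable law is extremal in this sense, and the
transition from Gaussian to polynomial decay is located.
\end{abstract}

\noindent{\bf Key words:} Concentration, Poisson space, stochastic domination, infinite
divisibility, stable laws, maximum principle.\\
{\em Mathematics Subject Classification:} 60E15, 60E07, 60G52, 60G57.

\section{Introduction and notation}

Let $X$ be a $\sigma$-compact metric space carrying a diffuse Radon measure $\nu$. Denote by
$\Omega^X$ the space of configurations on $X$, and by $P$ the law of the Poisson process with
intensity $\nu$. For a measurable $F:\Omega^X\to\real$, write $m(F)$ for any median of $F$ and
$$
D_yF(\omega)=F(\omega\cup\{y\})-F(\omega),\qquad y\in X .
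$$

Extending the results of Houdr\'e and Marchal \cite{HM} on stable vectors, Breton, Houdr\'e and
Privault \cite{BHP} considered functionals such that, almost surely,
\begin{equation}\label{growth}
\sup_{y\in B_R}|D_yF|\le\beta(R),\qquad
\int_{B_R}|D_yF|^2\nu(dy)\le C\beta(R)^2\gamma(R),\qquad R\ge R_0 .
\end{equation}
Here $B_R$ is the closed ball of radius $R$ about a fixed point $0$, $\beta$ is non-decreasing,
and $\gamma(R)\ge P(\omega\not\subset B_R)$ is non-increasing. Their Theorem~5.2 gives, for
large $x$,
\begin{equation}\label{old}
P(F-m(F)\ge x)\le(1+Ce)\,\gamma\circ\beta^{-1}(x/4).
\end{equation}
When $\nu$ is an $\alpha$-stable L\'evy measure with spherical mass $\sigma$ and
$|D_yF|\le|y|_2$, their Theorem~6.1 gives the bound
$4^\alpha(3e^2/2+1/\alpha)\sigma x^{-\alpha}$. As $\alpha\to2$, it requires $x^\alpha$ to be at
least of order $\sigma(2-\alpha)^{-1}\log^2(1/(2-\alpha))$.

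Estimates of Gaussian type on bounded ranges of $x$ are found in \cite{M},
\cite[Theorem~6.3]{BHP} and \cite{BH}. For Lipschitz functions of L\'evy processes, and under a
condition on the L\'evy measure, \cite{HM2} states a bound which is the sum of a L\'evy tail
and of a term of Bennett type. Exact asymptotics as $x\to\infty$ are known for subadditive
functionals \cite{RS}. The entropy method is used in \cite{KM} for compound Poisson laws with
polynomial tails, in \cite{BP} for geometric functionals, and in \cite{ACDH} for functions of a
stable variable with increments bounded above. Comparison with an extremal law has been studied
for martingales with bounded increments \cite{B}, \cite{Pi}, and, for integrable Poisson
functionals and convex test functions, in \cite{KMP}.

In this paper we compare the tails themselves, without any integrability. Let $\mu$ be a L\'evy
measure on $(0,\infty)$, and let
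$$
\bar\mu(x)=\mu((x,\infty)),\qquad V(x)=\int_0^\infty\Big(1\wedge\frac{r^2}{x^2}\Big)\mu(dr),
\qquad x>0 .
$$
Since $V$ decreases to $0$, we can fix $s>0$ with
\begin{equation}\label{scale}
V(s)\le1/8 .
\end{equation}
Let $Z=Z_1$, where $(Z_t)_{t\ge0}$ is the L\'evy process given by
$$
E[e^{i\xi Z_t}]=\exp\Big(t\int_0^\infty\big(e^{i\xi r}-1-i\xi(r\wedge s)\big)\mu(dr)\Big).
$$
Suppose that, for almost every $\omega$,
\begin{equation}\label{H}
\nu(\{y:|D_yF(\omega)|>r\})\le\bar\mu(r),\qquad r>0 .
\end{equation}
Our main result, Theorem~\ref{main}, is that under a condition weaker than \eqref{H},
\begin{equation}\label{mainineq}
P(F-m(F)\ge x+20\,\theta s)\le(1+e^{-\theta^2})\,P(Z>x),\qquad x\in\real,\quad\theta\ge1 .
\end{equation}
In \eqref{H} the set of $y$ where the gradient is large may depend on $\omega$, so the
configuration cannot be truncated as in \cite{HM}, \cite{BHP}.

Section~\ref{s2} contains the proof of \eqref{mainineq}, by a maximum principle. It also shows
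that the correction $e^{-\theta^2}$ is optimal up to the value of the constant $20$, and in
particular cannot be dropped. In Section~\ref{s3} we remove the factors $4$ and $1+Ce$ from
\eqref{old}. We then determine the largest possible upper quantiles of $F-m(F)$, within $25s$,
under an arbitrary bound $|D_yF|\le K(y)$ with $\int_X(1\wedge K^2)\,d\nu<\infty$.
Section~\ref{s4} treats stable intensities. There $Z$ is totally skewed stable, and
$|D_yF|\le|y|_2$ implies
$$
P(F-m(F)>x+28s)\le P(Z>x),\qquad x\ge0,\quad 0<\alpha<2 .
$$
We also find the exact order, constant included, of the range of $x$ on which the polynomial
bound is valid as $\alpha\to2$. The constants in the shifts are not optimized, and the earlier
bounds may be numerically smaller when $x/s$ is moderate.

We write $z^+=\max(z,0)$ and $\tau(z)=\max(-1,\min(z,1))$. We have
\begin{equation}\label{dec}
Z=S+J-s\bar\mu(s),
\end{equation}
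where $S$ is the compensated sum of the jumps of size at most $s$, and $J$ is the sum of the
other jumps. These variables are independent, with $E[S]=0$, $E[S^2]\le s^2/8$ and
$P(J\ne0)\le\bar\mu(s)\le1/8$. Chebyshev's inequality gives $P(|Z|>s)<1/2$, hence
$|m(Z)|\le s$.

Two standard facts will be used, cf.\ \cite[Chapters 4 and 18]{LP}. By the Mecke formula, a
property which holds $P$-a.s.\ holds at $\omega\cup\{y_1,\ldots,y_k\}$ for
$P\otimes\nu^{\otimes k}$-a.e.\ $(\omega,y_1,\ldots,y_k)$. Next, every bounded measurable $G$
satisfies the Poincar\'e inequality
\begin{equation}\label{poincare}
\Var G\le E\Big[\int_X|D_yG|^2\nu(dy)\Big].
\end{equation}
For $G=1\wedge((F-a)^+/(b-a))$ with $a<b$ we have $\Var G\ge P(G=0)P(G=1)$, so that
\begin{equation}\label{twosets}
P(F\le a)P(F\ge b)\le E\Big[\int_X\Big(1\wedge\frac{|D_yF|^2}{(b-a)^2}\Big)\nu(dy)\Big].
\end{equation}
In particular \eqref{H} implies $P(F-m(F)\ge x)\le2V(x)$ for all $x>0$.

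\section{Deviation results from a maximum principle}\label{s2}

We say that a measurable function $\phi:X\to\real$ is {\em dominated} if
\begin{align}
\nu(\{y:\phi(y)>r\})&\le\bar\mu(r),&&r\ge s,\label{A}\\
\int_X\big((\phi(y)^2\wedge s^2)-r^2\big)^+\nu(dy)
&\le\int_0^\infty\big((v^2\wedge s^2)-r^2\big)^+\mu(dv),&&0\le r\le s.\label{B}
\end{align}
Condition \eqref{H} implies that $y\mapsto D_yF(\omega)$ is dominated, because the integrand in
\eqref{B} is a non-decreasing function of $|\phi(y)|$ which vanishes at $0$.

We interpolate between $F$ and $Z$ by increasing the Poisson intensity while running $(Z_t)$
backwards. An interpolation of this kind is used in \cite{KMP}, with convex test functions and
with centering at the mean. Here the test function is bounded, and the center is a location
estimate in the sense of Huber \cite{Hu}.

In the next three lemmas $s=1$ and $\theta\ge1$. Let $u$ be the bounded non-decreasing function
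such that $u(-\infty)=0$ and
$$
u'(z)=(z+2)^+\quad(z\le0),\qquad u'(z)=2e^{-\theta z}\quad(z\ge0).
$$
The function $e^{\theta z}u'(z)$ is non-decreasing, and $e^{-v}\le1-v+2v^2$ for $v\ge-2$. Hence
\begin{equation}\label{semi}
u(z+h)-u(z)\ge\frac{1-e^{-\theta h}}{\theta}\,u'(z)\ge(h-2\theta h^2)u'(z),
\qquad z\in\real,\quad h\ge-2/\theta .
\end{equation}
For $z,d\in\real$ and $r\in[0,1]$, set
\begin{align*}
{\cal L}u(z)&=\int_0^\infty\big(u(z+v)-u(z)-\tau(v)u'(z)\big)\mu(dv),\\
b_z(r)&=\ind_{\{z\le-1\}}\big(u(z+r)-u(z)-ru'(z)\big),\\
g_z(d)&=b_z(|\tau(d)|)+\big(u(z+d)-u(z+1)\big)^+ .
\end{align*}

\begin{lemma}\label{l1}
For all $z,d\in\real$ we have $g_z(d)\ge0$ and
\begin{equation}\label{g1}
u(z+d)-u(z)\le g_z(d)+\big(\tau(d)+\tfrac12\tau(d)^2\big)u'(z).
\end{equation}
Moreover, if $\phi$ is dominated then
\begin{equation}\label{g2}
\int_Xg_z(\phi(y))\nu(dy)\le{\cal L}u(z)+\frac\theta4u'(z).
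\end{equation}
\end{lemma}

\begin{Proof}
On $(-\infty,0]$ the function $u'$ is non-decreasing and convex. In particular $b_z\ge0$, so
$g_z\ge0$.

It is enough to check \eqref{g1} for $|d|\le1$. Indeed, for $d>1$ both sides exceed their
values at $1$ by $u(z+d)-u(z+1)$, and on $(-\infty,-1]$ the right side is constant while the
left side is non-decreasing. Let first $z\le-1$. Then $u(z+d)-u(z)-du'(z)\le b_z(|d|)$. This is
an equality for $d\ge0$, and for $d<0$ it follows by integrating
$$
u'(z)-u'(z-v)\le u'(z+v)-u'(z),\qquad0\le v\le1 .
$$
If $z>-1$, the formula for $u'$ shows that $u'(z+v)\le(1+v)u'(z)$ and $u'(z-v)\ge(1-v)u'(z)$
for $0\le v\le1$, and \eqref{g1} again follows by integration.

By the convexity of $u'$ on $(-\infty,0]$, the ratio $b_z'(r)/r$ is non-negative and
non-decreasing. Thus $b_z(r)$ is a convex non-decreasing function of $r^2$ vanishing at $0$,
and is therefore a mixture of the functions $(r^2-v^2)^+$, $0\le v\le1$. From \eqref{B} we get
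$$
\int_Xb_z(|\tau(\phi(y))|)\nu(dy)\le\int_0^\infty b_z(\tau(r))\mu(dr).
$$
The second term of $g_z(d)$ equals $\int_1^\infty u'(z+r)\ind_{\{d>r\}}dr$, and \eqref{A}
applies to it. Consequently $\int g_z(\phi)\,d\nu\le\int g_z\,d\mu$. Finally, for $r>0$,
$$
g_z(r)\le u(z+r)-u(z)-\tau(r)u'(z)+2\theta\tau(r)^2u'(z).
$$
For $z\le-1$ this is an equality once the last term is deleted. For $z>-1$ we have
$g_z(r)=u(z+r)-u(z+\tau(r))$, and we use \eqref{semi} with $h=\tau(r)$. Integrating, and using
$\int\tau^2d\mu\le1/8$, we obtain \eqref{g2}.
\end{Proof}

The next inequality is the main step. In its application, $d$ is the increment of the
functional and $\Delta$ is the increment of its center. Subtracting the term with weight $\rho$
turns the first order term $\tau(d)$ of \eqref{g1} into $\tau(\Delta)$, at a quadratic cost.

\begin{lemma}\label{l2}
Let $z,d,\Delta\in\real$, and let $p=\tau(d)$, $q=\tau(\Delta)$, $\rho=(1-\theta|\Delta|)^+$.
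Then
$$
u(z+d)-u(z)-\rho\big(u(z+d-\Delta)-u(z)\big)\le g_z(d)+\big(q+6\theta(p^2+q^2)\big)u'(z).
$$
\end{lemma}

\begin{Proof}
Call the left side $A(d)$. Assume first that $d\le-1/\theta$. We claim that
$A(d)\le q^+u'(z)$. If $\Delta\le0$ or $\rho=0$, then
$$
A(d)\le(1-\rho)(u(z+d)-u(z))\le0 .
$$
Otherwise $0<\Delta=q<1/\theta$ and $\rho\le e^{-\theta\Delta}$, so that
$\rho u'(v-h)\le u'(v)$ for all $v\in\real$ and $0\le h\le\Delta$. Hence $A$ is non-decreasing,
and
$$
A(d)\le A(0)=\rho(u(z)-u(z-\Delta))\le\Delta u'(z).
$$
This proves the claim. Since $\theta|p|\ge1$ we have $q^+\le q+\theta|pq|$, and the result
follows from $g_z\ge0$.

Assume now that $d>-1/\theta$, so that $d\ge p$, and let $h=p-q$. If $\rho>0$ then $q=\Delta$
and $d-\Delta\ge h\ge-2/\theta$. By \eqref{semi},
$$
\rho\big(u(z+d-\Delta)-u(z)\big)\ge\rho(h-2\theta h^2)u'(z),
$$
which is also true if $\rho=0$. Together with \eqref{g1} this gives
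$$
A(d)\le g_z(d)+\big(q+\tfrac12p^2+(1-\rho)h+2\theta h^2\big)u'(z).
$$
As $1-\rho\le\theta|q|$, we have
$\frac12p^2+(1-\rho)h+2\theta h^2\le\theta(5p^2+\frac{11}2q^2)$.
\end{Proof}

Let $\psi(z)=\tanh(2z)$. Then $\psi'=2(1-\psi^2)$, $|\psi''|\le4$, and
\begin{equation}\label{psi}
|\psi(z+d)-\psi(z)|\le2|\tau(d)|,\qquad z,d\in\real .
\end{equation}
The {\em center} $c(W)$ of a real random variable $W$ is the unique number such that
$E[\psi(W-c(W))]=0$.

\begin{lemma}\label{l3}
Assume that $\Var\psi(W-v)\le1/2$ for all $v\in\real$. Then $|c(W)-m(W)|\le1/2$. Moreover, let
$H$ be any random variable on the same space, and let $\kappa=E[\tau(H)^2]$,
$$
\Delta=c(W+H)-c(W),\qquad
a=\frac{E[\psi(W+H-c(W))-\psi(W-c(W))]}{E[\psi'(W-c(W))]} .
$$
Then $\tau(\Delta)^2\le12\kappa$ and $|a-\tau(\Delta)|\le38\kappa$.
\end{lemma}

\begin{Proof}
We may take $c(W)=0$. A median lies within one standard deviation of the mean, so
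$|\psi(m(W))|\le1/\sqrt2<\tanh1$. This is the first assertion.

Let $q=\tau(\Delta)$ and $k(v)=-E[\psi(W-v)]$. The function $k$ is increasing, with $k(0)=0$,
$|k|\le1$, $|k''|\le4$ and
$$
2\ge k'(v)=2-2k(v)^2-2\Var\psi(W-v)\ge1-2k(v)^2 .
$$
Integration of this differential inequality yields
$$
|k(v)|\ge\tanh(\sqrt2|v|)/\sqrt2\ge\tfrac35|\tau(v)| .
$$
By the definition of $\Delta$ we have $k(\Delta)=E[\psi(W+H-\Delta)-\psi(W-\Delta)]$, so
\eqref{psi} gives $|k(\Delta)|\le2\sqrt\kappa$. Thus $|q|\le\frac{10}3\sqrt\kappa$ and
$q^2\le12\kappa$.

Next, the bounds on $\psi$, $\psi'$ and $\psi''$ imply
$$
|\psi(z+d)-\psi(z)-\psi(z+d-\Delta)+\psi(z-\Delta)|
\le4\min(1,|d|,|\Delta|,|d\Delta|)=4|\tau(d)q| .
$$
Hence $|k'(0)a-k(\Delta)|\le4|q|\sqrt\kappa\le14\kappa$. We also have
$|k(\Delta)-k'(0)q|\le2q^2\le24\kappa$. For $|\Delta|\le1$ this is Taylor's formula, and for
$|\Delta|>1$ the two terms have the same sign and modulus at most $2$. We conclude using
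$k'(0)\ge1$.
\end{Proof}

We now return to an arbitrary $s$ satisfying \eqref{scale}.

\begin{theorem}\label{main}
Let $F:\Omega^X\to\real$ be such that $y\mapsto D_yF(\omega)$ is dominated for $P$-a.e.\
$\omega$. Then
$$
P(F-m(F)\ge x+20\,\theta s)\le(1+e^{-\theta^2})\,P(Z>x),\qquad x\in\real,\quad\theta\ge1 .
$$
\end{theorem}

\begin{Proof}
By scaling we take $s=1$. Note that $\int_X\tau(\phi)^2d\nu\le1/8$ for every dominated $\phi$,
by \eqref{B} with $r=0$.

{\em Step 1: finite intensity.} Assume that $\Lambda=\nu(X)<\infty$. We show that
\begin{equation}\label{finite}
P(F\ge c(F)+x+16\theta+2)\le(1+e^{-\theta^2})P(Z>x).
\end{equation}
Let $\Omega_0$ be the set of finite configurations $\omega$ such that
$DF(\omega\cup\{y_1,\ldots,y_k\})$ is dominated for every $k\ge0$ and
$\nu^{\otimes k}$-a.e.\ $(y_1,\ldots,y_k)$. The hypothesis says that $\emptyset\in\Omega_0$. By
Fubini's theorem, $\omega\in\Omega_0$ implies $\omega\cup\{y\}\in\Omega_0$ for $\nu$-a.e.\ $y$.

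Let $\eta_t$ be a Poisson configuration with intensity $t\nu$, independent of the L\'evy
process. For $\omega\in\Omega_0$ and $t\in[0,1]$, put
\begin{gather*}
W=F(\omega\cup\eta_t),\qquad H_y=D_yF(\omega\cup\eta_t),\qquad c_t(\omega)=c(W),\\
\zeta=W-c_t(\omega)+Z_{1-t}-15\theta t-x-2,\qquad Y_t(\omega)=E[u(\zeta)].
\end{gather*}
The function $y\mapsto H_y$ is almost surely dominated. By \eqref{poincare} and \eqref{psi},
$\Var\psi(W-v)\le1/2$ for all $v$. Let $\kappa_y$, $\Delta_y$, $a_y$ be the numbers associated
with $(W,H_y)$ in Lemma~\ref{l3}, and let $q_y=\tau(\Delta_y)$ and
$\rho_y=(1-\theta|\Delta_y|)^+$. Since $\int_X\kappa_y\nu(dy)\le1/8$, that lemma gives
\begin{equation}\label{qa}
\int_Xq_y^2\nu(dy)\le\frac{12}8,\qquad\int_X|q_y-a_y|\nu(dy)\le\frac{38}8 .
\end{equation}

For bounded measurable $G$, differentiation of the Poisson series gives
$$
\frac d{dt}E[G(\omega\cup\eta_t)]=\int_XE[D_yG(\omega\cup\eta_t)]\nu(dy).
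$$
By the implicit function theorem, $t\mapsto c_t(\omega)$ is then of class $C^1$, with
derivative $\int_Xa_y\nu(dy)$. We also have $\frac d{dt}E[u(z+Z_t)]=E[{\cal L}u(z+Z_t)]$, with
${\cal L}u$ bounded and continuous. This is Dynkin's formula, which extends to $u$ by
mollification because $u$ and $u'$ are bounded and Lipschitz. It follows that
$t\mapsto Y_t(\omega)$ is of class $C^1$, and
$$
\partial_tY_t(\omega)=E\Big[\int_X\big(u(\zeta+H_y)-u(\zeta)-a_yu'(\zeta)\big)\nu(dy)
-{\cal L}u(\zeta)-15\theta u'(\zeta)\Big].
$$
On the other hand, $D_yY_t(\omega)=E[u(\zeta+H_y-\Delta_y)-u(\zeta)]$. We apply
Lemma~\ref{l2} with $(z,d,\Delta)=(\zeta,H_y,\Delta_y)$, and then \eqref{g2} and \eqref{qa}:
\begin{align*}
&\partial_tY_t(\omega)-\int_X\rho_yD_yY_t(\omega)\nu(dy)\\
&\quad\le E\Big[\int_Xg_\zeta(H_y)\nu(dy)-{\cal L}u(\zeta)\Big]\\
&\qquad+E\Big[u'(\zeta)\Big(\int_X\big(q_y-a_y+6\theta\tau(H_y)^2+6\theta q_y^2\big)\nu(dy)
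-15\theta\Big)\Big]\\
&\quad\le\Big(\frac\theta4+\frac{38+6\theta+72\theta}8-15\theta\Big)E[u'(\zeta)]\le0 .
\end{align*}

Let $M_t=\sup_{\omega\in\Omega_0}Y_t(\omega)$, a bounded lower semicontinuous function of $t$.
Since $0\le\rho_y\le1$, we have shown that
$\partial_tY_t(\omega)\le\Lambda(M_t-Y_t(\omega))$. Integrating and taking the supremum over
$\omega$, we get
$$
e^{\Lambda t}M_t\le M_0+\Lambda\int_0^te^{\Lambda r}M_r\,dr ,
$$
and Gronwall's lemma gives $M_1\le M_0$. As $c_0(\omega)=F(\omega)$, we have
$M_0=E[u(Z-x-2)]$. Since $u$ vanishes on $(-\infty,-2]$,
$$
u(\theta)P(F\ge c(F)+x+16\theta+2)\le Y_1(\emptyset)\le M_0\le u(\infty)P(Z>x).
$$
Finally $u(\theta)\ge2$ and $u(\infty)-u(\theta)=2e^{-\theta^2}/\theta$, which proves
\eqref{finite}.

{\em Step 2: general intensity.} Let $X_n\uparrow X$ with $\nu(X_n)<\infty$, and let
${\cal G}_n$ be generated by $\omega\setminus X_n$. For almost every value of
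$\omega\setminus X_n$, Step~1 applies to $F$ as a functional of $\omega\cap X_n$. Thus
$$
P(F\ge c^{(n)}+x+16\theta+2\mid{\cal G}_n)\le(1+e^{-\theta^2})P(Z>x),
$$
where $c^{(n)}$ is the center of the conditional law of $F$. By reverse martingale convergence
and Kolmogorov's zero-one law, $E[G\mid{\cal G}_n]\to E[G]$ a.s.\ for each bounded $G$. The
choice $G=\psi(F-c(F)-1)$, which has negative mean, shows that a.s.\ $c^{(n)}\le c(F)+1$ for
large $n$. Taking an indicator function for $G$ now gives
$$
P(F\ge c(F)+x+16\theta+3)\le(1+e^{-\theta^2})P(Z>x).
$$
By \eqref{poincare}, \eqref{psi} and Lemma~\ref{l3} we have $c(F)\le m(F)+1/2$, and
$16\theta+7/2\le20\theta$.
\end{Proof}

Under \eqref{H} the theorem also applies to $-F$. One might hope that a large enough universal
shift would bring the constant down to $1$. This is false, even for linear functionals, and the
Gaussian rate in Theorem~\ref{main} is the correct one.

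\begin{prop}\label{opt}
For every sufficiently large $t$ there exist $(X,\nu)$, a measure $\mu$ satisfying
\eqref{scale} with $s=1$, a functional $F$ satisfying \eqref{H}, and $x>0$, such that
$$
P(F-m(F)\ge x+t)>(1+e^{-9t^2})P(Z>x).
$$
\end{prop}

\begin{Proof}
Let $n\ge1$, $L>t$, and $\mu=\frac n{16}\delta_{1/\sqrt n}+\frac1{16}\delta_L$. Take
$\nu(X)=1/16$ and $F=LN$, where $N$ is the number of points of $\omega$. Then \eqref{H} holds
and $m(F)=0$. For $x=L-t$ the left side equals $P(N\ge1)$. The variable $Z$ is distributed as
$S+LN-1/16$, with $S$ independent of $N$ and not depending on $L$. Since
$P(N=1)\ge P(N\ge1)/2$,
\begin{align*}
\lim_{L\to\infty}P(Z>L-t)&=P(N\ge1)-P(N=1)P(S\le\tfrac1{16}-t)\\
&\le P(N\ge1)\big(1-\tfrac12P(S\le-t)\big).
\end{align*}
As $n\to\infty$, $S$ converges in law to a centered normal variable with variance $1/16$. Hence
$P(S\le-t)>2e^{-9t^2}$ if $t$, and then $n$, are large enough. It remains to take $L$ large.
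\end{Proof}

\section{Application to functionals with infinite variance}\label{s3}

We first consider the setting of \cite[Theorem~5.2]{BHP}.

\begin{corollary}\label{cor}
Let $s>0$, let $B\subset X$ and $K:B^c\to[s,\infty)$ be measurable, and let $v\ge0$ satisfy
$v+\nu(B^c)\le1/8$. Assume that, almost surely,
$$
|D_yF|\le s\ \ (y\in B),\qquad\int_B|D_yF|^2\nu(dy)\le vs^2,\qquad D_yF\le K(y)\ \ (y\notin B).
$$
Then \eqref{mainineq} holds with $\mu=v\delta_s+\nu_{|B^c}\circ K^{-1}$. If moreover
$\bar\mu$ is regularly varying at infinity, or more generally is a subexponential tail, then
\begin{equation}\label{one}
\limsup_{x\to\infty}\frac{P(F-m(F)\ge x)}{\nu(\{y\notin B:K(y)>x\})}\le1,
\end{equation}
with equality for $F=\sum_{y\in\omega\setminus B}K(y)$.
\end{corollary}

\begin{Proof}
We have $V(s)=v+\nu(B^c)$, and \eqref{A} is clear. Since $(z-r^2)^+\le(1-r^2/s^2)z$ for
$0\le z\le s^2$, the left side of \eqref{B} is at most $(s^2-r^2)(v+\nu(B^c))$, which is its
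right side. So Theorem~\ref{main} applies.

Up to an additive constant, $Z$ is compound Poisson with L\'evy measure $\mu$. In the
subexponential case we have $\bar\mu(x+a)\sim\bar\mu(x)$ for each $a$, and the tail of a
compound Poisson law is equivalent to the tail of its L\'evy measure \cite{EGV}. The upper limit
in \eqref{one} is therefore at most $1+e^{-\theta^2}$ for every $\theta\ge1$. The same two
facts give the case of equality.
\end{Proof}

If \eqref{growth} holds and $\gamma$ tends to $0$, the corollary applies with $B=B_R$,
$s=\beta(R)$, $v=C\gamma(R)$ and $K(y)=\beta(d_X(0,y))$, for any large enough $R$. The $L^2$
bound is needed at this one radius only. Both the dilation by $4$ and the factor $1+Ce$ of
\eqref{old} have disappeared from \eqref{one}. For subadditive functionals, asymptotics of this
type go back to \cite{RS}.

Now let $K:X\to\real_+$ satisfy $\int_X(1\wedge K^2)\,d\nu<\infty$, and let ${\cal F}_K$ be the
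class of functionals such that
$$
|D_yF(\omega)|\le K(y),\qquad P\otimes\nu\mbox{-a.e.}
$$
For $K(y)=\|y\|$, this class contains the $1$-Lipschitz functions, in any norm, of an
infinitely divisible vector with L\'evy measure $\nu$ and no Gaussian part. Let $\mu$ be the
restriction of $\nu\circ K^{-1}$ to $(0,\infty)$, and let $s$ satisfy \eqref{scale}. The
variables in \eqref{dec} can be realized on $\Omega^X$ as
$$
S=\int_{\{K\le s\}}K(y)(\omega(dy)-\nu(dy)),\qquad J=\int_{\{K>s\}}K(y)\,\omega(dy).
$$
The example of Proposition~\ref{opt} relies on the negative values of $S$. Once these are
discarded, the comparison holds with constant $1$. The proof combines Theorem~\ref{main} with
the truncation of \cite{HM}, \cite{BHP}, performed at the fixed level $s$ as in \cite{HM2}.

\begin{theorem}\label{exact}
Let $F^*=S^++J$. For every $F\in{\cal F}_K$,
\begin{equation}\label{dom}
P(F-m(F)>x+24s)\le P(F^*>x),\qquad x\in\real .
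\end{equation}
Moreover $F^*\in{\cal F}_K$ and $0\le m(F^*)\le s$, so that
$$
P(F^*>x+s)\le\sup_{F\in{\cal F}_K}P(F-m(F)>x)\le P(F^*>x-24s),\qquad x\in\real .
$$
\end{theorem}

\begin{Proof}
Let $B=\{K\le s\}$ and $F_0(\omega)=F(\omega\cap B)$. The law of $\omega\cap B$ is $P$
conditioned on the event $\{\omega\subset B\}$, whose probability is at least $7/8$. Hence
$|D_yF_0|\le K(y)\ind_B(y)$ a.e. Adding the points of $\omega\setminus B$ one at a time, and
using the Mecke formula to discard null sets, we also get $F\le F_0+J$ a.s.
Theorem~\ref{main}, with $\theta=1$ and with $\mu$ restricted to $(0,s]$, gives
\begin{equation}\label{F0}
P(F_0-m(F_0)\ge x+23s)\le2P(S>x+3s).
\end{equation}

Let $x\ge0$. Write $S=S_1$, where $(S_t)$ is a centered L\'evy process with jumps in $(0,s]$,
and let $T=\inf\{t:S_t>x+s\}$. On $\{T\le1\}$ we have $x+s\le S_T\le x+2s$, and by the strong
Markov property the conditional probability that $|S_1-S_T|\ge s$ is at most $1/8$. Therefore
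$$
P(S>x+3s)\le\tfrac18P(T\le1)\le\tfrac17P(S>x).
$$
With \eqref{F0}, this shows that $F_0-m(F_0)-23s$ is stochastically smaller than $S^+$. Both
are independent of $J$, so $F-m(F_0)-23s$ is stochastically smaller than $F^*$.

Next, $P(F_0\le m(F))\ge1/2-1/8$. If $m(F_0)>m(F)$, then \eqref{twosets} applied to $F_0$ gives
$$
\frac3{16}\le\frac{s^2}{8(m(F_0)-m(F))^2}.
$$
Thus $m(F_0)\le m(F)+s$ in all cases, and \eqref{dom} follows. Finally $0\le D_yF^*\le K(y)$,
$F^*\ge0$, and $P(F^*>s)\le P(S>s)+P(J\ne0)\le1/4$.
\end{Proof}

The same proof gives \eqref{dom} in the setting of Corollary~\ref{cor}, with
$J=\sum_{y\in\omega\setminus B}K(y)$ and with $S/s$ an independent centered Poisson variable of
parameter $v$. We do not know whether \eqref{dom} remains true, with some universal shift,
under \eqref{H} alone.

\section{Application to stable intensity measures}\label{s4}

Let $0<\alpha<2$ and $X=\real^n\setminus\{0\}$. Assume that in polar coordinates $\nu$ is the
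product of $r^{-1-\alpha}dr$ and of a measure of total mass $\sigma>0$ on the unit sphere. We
take $K(y)=|y|_2$; the case $K(y)=c|y|_2$ amounts to replacing $\sigma$ by $c^\alpha\sigma$.
Then $\mu(dr)=\sigma r^{-1-\alpha}dr$,
$$
\bar\mu(x)=\frac\sigma{\alpha x^\alpha},\qquad V(x)=\frac{2\sigma}{\alpha(2-\alpha)x^\alpha},
\qquad\mbox{and we choose}\quad s=\Big(\frac{16\sigma}{\alpha(2-\alpha)}\Big)^{1/\alpha}.
$$
The variable $Z$ is $\alpha$-stable and totally skewed to the right, and it belongs to
${\cal F}_K$. In this case the phenomenon of Proposition~\ref{opt} does not occur.

\begin{theorem}\label{stable}
Let $\alpha\in(0,2)$ and let $|D_yF|\le|y|_2$, $P\otimes\nu$-a.e. Then
$$
P(F-m(F)>x+28s)\le P(Z>x),\qquad x\ge0 .
$$
Consequently, for $x\ge28s$,
$$
P(Z>x+s)\le\sup_{F\in{\cal F}_K}P(F-m(F)>x)\le P(Z>x-28s).
$$
\end{theorem}

\begin{Proof}
By Theorem~\ref{exact} it suffices to show that $P(F^*>x+4s)\le P(Z>x)$, and we may rescale so
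that $s=1$. Let $\lambda=\bar\mu(1)\le1/8$ and $\ell(r)=\sigma r^{-1-\alpha}\ind_{\{r>1\}}$. On
$(1,\infty)$ the variable $J$ has density $f=e^{-\lambda}\sum_{k\ge1}\ell^{*k}/k!$. If $k$
numbers add up to $r$, one of them is at least $r/k$. Hence
$$
\ell^{*k}(r)\le k\lambda^{k-1}\sigma(r/k)^{-1-\alpha}\le k^48^{1-k}\ell(r),\qquad r>1 .
$$
Since $\sum_{k\ge1}k^48^{1-k}/k!<3$, we get $e^{-\lambda}\ell\le f\le3e^{-\lambda}\ell$.

Let $A_1=\{S^++J>x+4\}$ and $A_2=\{S+J>x+1\}$, so that $A_2\subset\{Z>x\}$. On
$A_1\setminus A_2$ we have $S<0$ and $x+4<J\le x+1-S$. Using $(z-3)^+\le z^2/12$,
$$
P(A_1\setminus A_2)\le3e^{-\lambda}\ell(x+4)E[(-S-3)^+]\le\tfrac1{32}e^{-\lambda}\ell(x+4).
$$
On the other hand,
$$
P(A_2\setminus A_1)\ge P(|S|\le1)P(x+2<J\le x+3)\ge\tfrac78e^{-\lambda}\ell(x+4).
$$
Thus $P(A_1)\le P(A_2)$. The lower bound is obtained from $F=Z$, since $|m(Z)|\le s$.
\end{Proof}

Our last result is explicit and uniform in $\alpha$. It only requires a weak $L^\alpha$ bound
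on the gradient, and its upper estimate is valid on any space $(X,\nu)$.

\begin{theorem}\label{two}
For every $\varepsilon\in(0,1)$ there is a constant $w_\varepsilon$, depending on $\varepsilon$
only, with the following property. Let $\alpha\in(0,2)$ and $x>0$ satisfy
$$
w:=\frac{\alpha(2-\alpha)x^\alpha}{2\sigma}\ge w_\varepsilon .
$$
If almost surely $\nu(\{y:|D_yF|>r\})\le\sigma/(\alpha r^\alpha)$ for all $r>0$, then
\begin{equation}\label{up}
P(F-m(F)\ge x)\le(1+\varepsilon)\frac\sigma{\alpha x^\alpha}+e^{-(1-\varepsilon)w/2}.
\end{equation}
Conversely,
\begin{equation}\label{low}
P(Z-m(Z)\ge x)\ge\max\Big((1-\varepsilon)\frac\sigma{\alpha x^\alpha},\
e^{-(1+\varepsilon)w/2}\Big).
\end{equation}
\end{theorem}

\begin{Proof}
Rescale so that $x=1$. All $o(\cdot)$ terms refer to $w\to\infty$ and are uniform in $\alpha$.
For $w\ge8$ we have
$$
\lambda:=\bar\mu(1)=\frac{2-\alpha}{2w}\le\frac1w,\qquad
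\int_0^1r^2\mu(dr)=\frac\alpha{2w}\le\frac1w,\qquad s\le\sqrt{8/w}.
$$
Write $Z=S'+J'+b$, where $S'$ is the compensated sum of the jumps of size at most $1/12$, and
$J'$ is the sum of the other jumps. These have total rate $\lambda'\le144\lambda$, and
$\Var S'\le1/w$. For large $w$ the Cauchy--Schwarz inequality gives
$$
|b|=\Big|\int_s^{1/12}r\mu(dr)-s\bar\mu(s)\Big|\le(8w)^{-1/2}+s=o(1).
$$

Fix $\delta\in(0,1/3)$. Theorem~\ref{main} with $\theta=w^{1/4}$ yields
$$
P(F-m(F)\ge1)\le(1+o(1))P(S'+J'>1-\delta).
$$
According to whether $J'$ contains no jump, one jump, or more,
$$
P(S'+J'>1-\delta)\le P(S'>1-\delta)+\bar\mu(1-2\delta)+\lambda'P(S'>\delta)+(\lambda')^2 .
$$
The second term is at most $(1-2\delta)^{-2}\lambda$, and the last two are $o(\lambda)$. For
the first, we expand the exponential and use $\int_0^1r^3\mu(dr)\le2\lambda$ to get
$$
\log E[e^{\xi S'}]=\int_0^{1/12}(e^{\xi r}-1-\xi r)\mu(dr)
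\le\frac{\xi^2}{2w}+2\cdot12^3\lambda e^{\xi/12},\qquad\xi>0 .
$$
For $\xi=\min((1-\delta)w,6\log(1/\lambda))$ the last term is $o(1)$, and Markov's inequality
gives
$$
P(S'>1-\delta)\le e^{-(1-\delta)\xi/2+o(1)}\le(1+o(1))\big(e^{-(1-\delta)^2w/2}+\lambda^2\big).
$$
This proves \eqref{up}, on choosing $\delta$ small in terms of $\varepsilon$.

Since $m(Z)=o(1)$, for large $w$ we have
$$
P(Z-m(Z)\ge1)\ge P(S'\ge-\delta)\big(1-e^{-\bar\mu(1+2\delta)}\big)
\ge(1-o(1))(1+2\delta)^{-2}\lambda ,
$$
which gives the first bound in \eqref{low}. For the second we may then assume that
$(1-\varepsilon)\lambda\le e^{-w/2}$, so that $(2-\alpha)\log w=o(1)$. Let $S''$ be the
compensated sum of the jumps of size at most $w^{-2}$. Its variance is
$\frac\alpha{2w}w^{-2(2-\alpha)}=(1+o(1))/w$, hence
$$
w^{-1}\log E[e^{\xi wS''}]\longrightarrow\xi^2/2,\qquad\xi\in\real .
$$
By the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ}, along any sequence of such parameters
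$S''$ satisfies the large deviation principle with speed $w$ and rate function $z^2/2$. Thus
$$
P(S''>1+\delta)\ge\exp\big(-((1+\delta)^2+o(1))w/2\big).
$$
The variable $Z-m(Z)-S''$ is independent of $S''$ and tends to $0$ in probability. This
completes the proof of \eqref{low}.
\end{Proof}

The two terms in \eqref{up} exchange roles at $w\sim2\log(1/(2-\alpha))$ as $\alpha\to2$. For
fixed $\varepsilon>0$ and $\alpha$ close enough to $2$ we therefore have
$$
P(F-m(F)\ge x)\le(1+\varepsilon)\frac\sigma{\alpha x^\alpha}\qquad\mbox{whenever}\qquad
x^\alpha\ge\frac{(2+\varepsilon)\sigma}{2-\alpha}\log\frac1{2-\alpha}.
$$
By \eqref{low}, no bound $C\sigma x^{-\alpha}$ with $C$ independent of $\alpha$ can hold if
$2+\varepsilon$ is replaced by $2-\varepsilon$. Compared with Theorems~6.1 and~6.2 of
\cite{BHP}, this removes a logarithm from the range and gives the best constants in both the
bound and the range. Below the threshold, the exponent in \eqref{up} is asymptotically $16$
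times that of \cite[Theorem~6.3]{BHP}. It agrees with the exponent found in \cite{M} and
\cite{BH}, on a bounded range and as $\alpha\to2$, for deviations of Lipschitz functions from
their mean.

\end{document}
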